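\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}

\begin{document}

\title[Self-adjoint Laplacians and SRB measures]{Self-adjoint Laplacians characterize SRB and Gibbs $u$-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

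\begin{abstract}
We prove that the Dirichlet integral in the unstable directions of a $C^{1+\alpha}$ diffeomorphism defines a self-adjoint Laplacian if and only if the underlying invariant measure is absolutely continuous along the unstable manifolds. This holds for every invariant measure and every strong unstable lamination. On partially hyperbolic attractors the Laplacian does not depend on the a priori domain, and it generates a Feller diffusion that can start at every point, whatever the support of the measure. For nonuniformly hyperbolic systems we show that it can depend on the domain.
\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

We study Dirichlet integrals $\int\|\nabla\varphi\|^2d\mu$, where $\mu$ is an invariant measure of a diffeomorphism and $\nabla$ is the gradient along unstable manifolds. We determine the measures for which such an integral is closable, that is, for which it defines a self-adjoint Laplacian. We also discuss the uniqueness of this Laplacian and the diffusion it generates.

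Alikhanloo and Hinz, \cite[Theorems 2.1, 3.3 and 8.2]{AH20} and \cite{AH21}, proved closability for Gibbs $u$-measures and SRB measures. They obtained two Laplacians from two a priori domains and, for measures of full support, a diffusion defined outside an exceptional set. Our main result says that their sufficient condition is also necessary. It needs no ergodicity, no domination and no attractor, it allows zero Lyapunov exponents, and closability has to be assumed only on smooth functions.

For the full gradient on Euclidean space closability is known to force absolute continuity. In dimension one this is part of Hamza's theorem, \cite[Theorem 3.1.6]{FOT}. In general it was deduced in \cite{DLP} from a theorem of De Philippis and Rindler, \cite{DPR}, and \cite{EM} contains an extension to strongly local Dirichlet forms. These results concern images of a measure, while we need its conditional measures on Pesin manifolds. The difference matters, because the unstable bundle is merely measurable and curves tangent to it almost everywhere may pass from one leaf to another. Feller diffusions on foliated spaces go back to Garnett and Candel, \cite{Garnett, Candel}, and Yue, \cite{Yue}, studied weighted Laplacians on unstable foliations. They work with more regular leaves and coefficients than a $C^{1+\alpha}$ diffeomorphism provides.

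Our proof of necessity goes through entropy. We observe a random point with small Gaussian noise and measure what the observation reveals about its itinerary. Closability forces every refinement of the observation to reveal the largest possible amount. Integration over all scales then gives the entropy formula, and a criterion of Ledrappier and Young, \cite{Ledrappier, LY1}, gives absolute continuity. Summing entropy over scales is the idea behind the local entropy averages of Hochman and Shmerkin, \cite{HS}, and Gaussian smoothing of entropies appears for instance in \cite{BV}. We also use de Bruijn's identity, \cite{GSV}, and a partition due to Ma\~n\'e, \cite{Mane}.

In Section \ref{S:closable} we state the characterization, Theorem \ref{T:main}, and reduce it to an entropy inequality, which is proved in Section \ref{S:entropy}. Section \ref{S:pha} deals with partially hyperbolic attractors. There smooth functions are dense in the full leafwise Sobolev space, so that the two Laplacians of \cite{AH20} coincide, Theorem \ref{T:unique}. Moreover, a single Feller diffusion serves all Gibbs $u$-measures at once, Theorem \ref{T:Feller}. In Section \ref{S:nonunique} we show that for a nonuniformly hyperbolic map of Shub and Wilkinson the two Laplacians differ, Theorem \ref{T:nonunique}. Appendix \ref{S:appendix} contains the facts from Pesin theory that we use. Maps with singularities, which are also studied in \cite{AH20}, are not treated here.

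\section{Closability and absolute continuity}\label{S:closable}

Let $M$ be a closed smooth Riemannian manifold with distance $d$, let $f:M\to M$ be a $C^{1+\alpha}$ diffeomorphism, $\alpha\in(0,1]$, and let $\mu$ be an $f$-invariant Borel probability measure. For $b\geq0$ and $\mu$-a.e. $x$ let $E^b(x)$ be the sum of the Oseledets subspaces at $x$ with Lyapunov exponent greater than $b$, and let $F^b(x)$ be the sum of the others. We fix $\chi\geq 0$ and write $E:=E^\chi$ and
\[W(x):=\Big\{y\in M:\ \limsup_{n\to\infty}\frac1n\log d(f^{-n}x,f^{-n}y)<-\chi\Big\}.\]
For $\mu$-a.e. $x$ this is an immersed submanifold tangent to $E(x)$, possibly a point. We denote its Riemannian volume by $m_{W(x)}$.

A measurable partition $\xi$ is \emph{subordinate} to $W$ if for $\mu$-a.e. $x$ the element $\xi(x)$ is a relatively compact neighborhood of $x$ in $W(x)$. The measure $\mu$ has the \emph{(AC)-property} if its conditional measures $\mu_x$ on the sets $\xi(x)$ are absolutely continuous with respect to $m_{W(x)}$ for $\mu$-a.e. $x$. This does not depend on the subordinate partition, and we always use the one from Theorem \ref{T:Pesin}. For $\chi=0$ it is the SRB property, with zero exponents allowed, and it is equivalent to Pesin's entropy formula, \cite{LS, LY1, Brown}. On a partially hyperbolic attractor a suitable $\chi$ gives the Gibbs $u$-property, see Section \ref{S:pha}.

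We write $L^p(E,\mu)$ for the space of $p$-integrable sections of $E$. Let $\overline{\cD}_0(\cE)$ consist of the Borel functions $\varphi\in L^2(M,\mu)$ that are $C^1$ on $W(x)$ for $\mu$-a.e. $x$ and whose leafwise gradient $\nabla\varphi$ is in $L^2(E,\mu)$. Following \cite{AH20} we set $\cD_0(\cE):=\overline{\cD}_0(\cE)\cap C(M)$ and
\[\cE(\varphi):=\int_M\|\nabla\varphi\|^2\,d\mu .\]
Clearly $C^\infty(M)\subset\cD_0(\cE)$. The form $\cE$ is \emph{closable} on a given domain if every $\cE^{1/2}$-Cauchy sequence $(\varphi_n)_n$ in that domain which tends to zero in $L^2(M,\mu)$ satisfies $\cE(\varphi_n)\to0$. Equivalently, $\cE$ is a restriction of the quadratic form of a nonnegative self-adjoint operator. The domains of the closures of $(\cE,\cD_0(\cE))$ and $(\cE,\overline{\cD}_0(\cE))$ are denoted by $\cD(\cE)$ and $\overline{\cD}(\cE)$.

Finally, let $\cV$ be the space of all $v\in L^1(E,\mu)$ for which there is a constant $C_v$ with
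\begin{equation}\label{E:V}
\Big|\int_M d\varphi(v)\,d\mu\Big|\leq C_v\sup|\varphi|,\quad \varphi\in C^\infty(M).
\end{equation}

\begin{theorem}\label{T:main}
For every $f$-invariant Borel probability measure $\mu$ and every $\chi\geq0$ the following are equivalent.
\begin{enumerate}
\item[(i)] The form $(\cE,\overline{\cD}_0(\cE))$ is closable on $L^2(M,\mu)$.
\item[(ii)] The form $(\cE,C^\infty(M))$ is closable on $L^2(M,\mu)$.
\item[(iii)] The space $\cV$ is dense in $L^1(E,\mu)$.
\item[(iv)] The measure $\mu$ has the (AC)-property.
\end{enumerate}
\end{theorem}

The theorem rests on the following inequality, in which $J$ denotes the Jacobian of $f$ along $W$ and $H_\mu(\cdot|\cdot)$ is conditional entropy.

\begin{proposition}\label{P:entropy}
If $\cV$ is dense in $L^1(E,\mu)$, then $H_\mu(f^{-1}\xi\,|\,\xi)\geq\int\log J\,d\mu$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
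Obviously (i) implies (ii). If (ii) holds, then $\nabla$ with domain $C^\infty(M)$ is a closable operator from $L^2(M,\mu)$ to $L^2(E,\mu)$. The domain of its adjoint is therefore dense, and it is contained in $\cV$. This gives (iii). Propositions \ref{P:entropy} and \ref{P:Ledrappier} show that (iii) implies (iv).

That (iv) implies (i) is seen as in \cite{AH20}. Suppose that $\varphi_n\to0$ in $L^2(M,\mu)$ and $\nabla\varphi_n\to v$ in $L^2(E,\mu)$. Along a subsequence both convergences hold in $L^2(\mu_x)$ for $\mu$-a.e. $x$. By Proposition \ref{P:Ledrappier} the density of $\mu_x$ is positive and continuous, so they hold in $L^2_{\mathrm{loc}}(m_{W(x)})$ on the interior of $\xi(x)$. Taking distributional derivatives we see that $v=0$ a.e. on this interior, which has full measure $\mu_x$.
\end{proof}

For one-dimensional leaves, and in particular for ergodic measures of positive entropy on surfaces, closability either holds or fails completely.

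\begin{corollary}
Suppose that $\mu$ is ergodic, $\dim E=1$ and the (AC)-property fails. Then the pairs $(\varphi,\nabla\varphi)$, $\varphi\in C^\infty(M)$, are dense in $L^2(M,\mu)\times L^2(E,\mu)$.
\end{corollary}

\begin{proof}
A nonzero pair orthogonal to all of them gives a nonzero $v\in\cV$. The space $\cV$ is stable under multiplication by smooth functions, so its closure is stable under multiplication by bounded Borel functions. Since \eqref{E:V} extends to $C^1(M)$, the space $\cV$ is also stable under pushforward by $f$. The images of $\{v\neq0\}$ under the iterates of $f$ cover almost all of $M$. Hence $\cV$ is dense, in contradiction to Theorem \ref{T:main}.
\end{proof}

\section{Entropy under Gaussian noise}\label{S:entropy}

This section is devoted to Proposition \ref{P:entropy}, and we assume throughout that $\cV$ is dense. Fix $\varepsilon>0$ and a number $\bar\lambda>\chi$ that exceeds all Lyapunov exponents. The letter $c$ stands for constants that depend only on $\dim M$ and $\bar\lambda$.

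We begin with a reduction. For $\mu$-a.e. $x$ there are a rational $\kappa>0$ and a finite union $I\subset(\chi,\bar\lambda]$ of compact intervals with rational endpoints such that, with $a:=\min I$,
\begin{enumerate}
\item[(a)] no exponent at $x$ lies in $(\chi,a]$ or within distance $2\kappa$ of $I$,
\item[(b)] the set $[a,\bar\lambda]\setminus I$ has length at most $\varepsilon$.
\end{enumerate}
Hence $M$ splits mod $0$ into countably many invariant sets on which $I$ and $\kappa$ can be taken constant. On each of them there are measurable Lyapunov norms $\|\cdot\|_x$ and a measurable function $\ell\geq1$, \cite{BP}, with
\[|w|\leq\|w\|_x\leq\ell(x)|w|,\qquad \ell(fx)\leq2\ell(x),\]
where $|\cdot|$ is the Riemannian norm, and with the following property. If $b\in I$ and $w=w^++w^-\in E^b(x)\oplus F^b(x)$, then $\|w\|_x=\max\{\|w^+\|_x,\|w^-\|_x\}$ and
\begin{equation}\label{E:Lyap}
\|d_xf\,w^+\|_{fx}\geq e^{b+\kappa}\|w^+\|_x,\qquad \|d_xf\,w^-\|_{fx}\leq e^{b-\kappa}\|w^-\|_x.
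\end{equation}
After a further countable splitting we may assume that on each piece there is some $\ell_0$ such that almost every orbit visits $\{\ell\leq \ell_0\}$.

Let $\Gamma$ be a piece of positive measure. Put $\nu:=\mu(\cdot\,|\,\Gamma)$, $K:=\Gamma\cap\{\ell\leq\ell_0\}$ and $k(b):=\int\dim E^b\,d\nu$. By Oseledets' theorem and (a),
\[\int\log J\,d\nu=a\,k(a)+\int_a^{\bar\lambda}k(b)\,db.\]
We will show that
\begin{equation}\label{E:goal}
h:=H_\nu(f^{-1}\xi\,|\,\xi)\geq a\,k(a)+\int_Ik(b)\,db-c\,\varepsilon .
\end{equation}
The average of $h$ over the pieces is at most $H_\mu(f^{-1}\xi\,|\,\xi)$, because conditioning reduces entropy. In view of (b), the proposition then follows as $\varepsilon\to0$.

Neither \eqref{E:goal} nor the density of $\cV$ depends on the Riemannian metric, and a change of metric affects $\|\cdot\|_x$, $\ell$ and $\ell_0$ only by constant factors. There is a measurable field of inner products that makes the Oseledets splitting orthogonal. By Lusin's theorem it is a limit in measure of smooth metrics. We may therefore assume that
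\begin{equation}\label{E:orth}
\int\|\Pi_{E^b(x)}\Pi_{F^b(x)}\|^4\,\nu(dx)\leq\varepsilon^4,\quad b\in I,
\end{equation}
where $\Pi$ denotes orthogonal projection. By Nash's theorem we may also assume that $M\subset\RR^N$ isometrically, with $N$ depending only on $\dim M$.

Let $X$ be a random point with law $\nu$, let $Z$ be an independent standard Gaussian vector in $\RR^N$, and set
\[Y_s:=X+e^{-s}Z.\]
The density of $\cV$ enters only through the next lemma.

\begin{lemma}\label{L:flat}
As $s\to\infty$ we have $\Pi_{E(X)}\EE[Z|Y_s]\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Let $v$ be a bounded section of $E$, let $v'\in\cV$, and let $\psi$ be a Borel function on $\RR^N$ with $|\psi|\leq1$. The function $\varphi(x):=\EE[\psi(x+e^{-s}Z)]$ is smooth, $|\varphi|\leq 1$, and
\[d_x\varphi(w)=e^s\,\EE[\psi(x+e^{-s}Z)\langle w,Z\rangle].\]
In particular $|d_x\varphi(w)|\leq e^s|w|$. Using \eqref{E:V} we obtain
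\[\mu(\Gamma)\,\big|\EE[\psi(Y_s)\langle v(X),Z\rangle]\big|=e^{-s}\Big|\int_\Gamma d\varphi(v)\,d\mu\Big|\leq e^{-s}C_{v'}+\|\mathbf 1_\Gamma v-v'\|_{L^1(E,\mu)}.\]
Since $\psi$ and $v'$ are arbitrary, $\EE[\langle v(X),Z\rangle|Y_s]\to0$ in $L^1$.

For a bounded Lipschitz map $\tilde v:\RR^N\to\RR^N$ we have $\EE[\langle\tilde v(Y_s),Z\rangle|Y_s]=\langle\tilde v(Y_s),\EE[Z|Y_s]\rangle$. Therefore
\[\big\|\langle v(X),\EE[Z|Y_s]\rangle-\EE[\langle v(X),Z\rangle|Y_s]\big\|_{L^1}\leq2\sqrt N\,\|v(X)-\tilde v(Y_s)\|_{L^2}.\]
The right hand side tends to $2\sqrt N\|v-\tilde v\|_{L^2(\nu)}$, which can be made arbitrarily small. So $\langle v(X),\EE[Z|Y_s]\rangle\to0$ in $L^1$. Letting $v(x)$ run through the projections onto $E(x)$ of the standard basis vectors, we obtain the claim in $L^1$. It holds in $L^2$ because $\EE[Z|Y_s]$ is bounded in $L^4$.
\end{proof}

Next we construct a partition as in \cite{Mane}. Write $f_x:=\exp_{fx}^{-1}\circ f\circ\exp_x$. Since $|f_x(w)-d_xf\,w|\leq C|w|^{1+\alpha}$ for small $w$, there is a small $c_1>0$ such that
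\begin{equation}\label{E:nonlinear}
\|f_x(w)-d_xf\,w\|_{fx}\leq(1-e^{-\kappa})\|w\|_x\quad\text{if }|w|\leq\rho(x):=c_1\ell(x)^{-1/\alpha}.
\end{equation}
Let $L\geq2^{1/\alpha}$ be a Lipschitz constant of $f$, so that $\rho\circ f\geq\rho/L$, and let $\rho_0:=c_1\ell_0^{-1/\alpha}$. Cut the set $K_j$ of points of $K$ with first return time $j$ into at most $CL^{2j\dim M}$ sets of diameter at most $\rho_0L^{-2j}$. Together with $M\setminus K$ these sets form a partition $\cP$ mod $0$. Its entropy with respect to $\nu$ is finite, because $\sum_jj\,\nu(K_j)\leq1$. We denote the itinerary of $X$ by
\[A_n:=(\cP(f^mX))_{0\leq m<n}.\]

In the next three lemmas $b\in I$ is fixed and $(s_n)_n$ is a sequence such that $s_n-bn$ is bounded. For each $n$ let $(X',Z')$ be a copy of $(X,Z)$ that is conditionally independent of it given $(A_n,Y_{s_n})$. Thus $X'$ has law $\nu$, it has the same itinerary $A_n$ as $X$, and
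\begin{equation}\label{E:copy}
X'-X=e^{-s_n}(Z-Z').
\end{equation}

\begin{lemma}\label{L:shadow}
The random variables $\max_{0\leq m\leq n}e^{b(n-m)}d(f^mX,f^mX')$, $n\geq1$, are tight, and $\dist(Z-Z',F^b(X))\to0$ in probability.
\end{lemma}

\begin{proof}
By \eqref{E:copy} the variables $e^{bn}d(X,X')$ are tight. We claim that with probability tending to one
\begin{equation}\label{E:incharts}
d(f^mX,f^mX')\leq\rho(f^mX),\quad0\leq m\leq n.
\end{equation}
Up to the first visit of the orbit of $X$ to $K$ this holds because $d(X,X')\to0$ in probability. For later $m$ let $i<m$ be the time of the last visit before $m$, and let $j\geq m-i$ be the return time of $f^iX$. The points $f^iX$ and $f^iX'$ lie in the same element of $\cP$, so $d(f^mX,f^mX')\leq\rho_0L^{-j}\leq\rho(f^mX)$.

Assume \eqref{E:incharts} and put $w_m:=\exp_{f^mX}^{-1}(f^mX')$. From \eqref{E:Lyap}, \eqref{E:nonlinear} and $b>0$ we obtain, omitting base points,
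\[\|w_{m+1}^-\|\leq e^b\|w_m\|,\qquad\text{and}\qquad\|w_{m+1}^+\|\geq e^b\|w_m\|\quad\text{if }\|w_m^+\|=\|w_m\|.\]
So once the equality $\|w_m^+\|=\|w_m\|$ holds, it persists, and from then on $e^{-bm}\|w_m\|$ is nondecreasing. Before that time $e^{-bm}\|w_m\|$ is nonincreasing. Consequently
\[\Xi_n:=\max_{0\leq m\leq n}e^{b(n-m)}\|w_m\|\leq\max\big\{\ell(X)e^{bn}d(X,X'),\ \ell(f^nX)\diam M\big\}.\]
The right hand side is tight because $f^nX$ has law $\nu$. This proves the first statement.

For fixed $m$ we have $|d_Xf^m w_0-w_m|\leq C_m|w_0|^{1+\alpha}$, and \eqref{E:Lyap} gives
\[e^{bn}|w_0^+|\leq e^{-\kappa m}\,\Xi_n+C_m\ell(f^mX)\,e^{bn}|w_0|^{1+\alpha}.\]
Letting first $n$ and then $m$ go to infinity, we find that $e^{bn}w_0^+\to0$ in probability. Since $Z-Z'=e^{s_n}(w_0+O(|w_0|^2))$ by \eqref{E:copy}, the second statement follows.
\end{proof}

We now consider the quantity
\[\cI(n,s):=\EE\big|\EE[Z|A_n,Y_s]-\EE[Z|Y_s]\big|^2 .\]

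\begin{lemma}\label{L:lower}
We have $\liminf_n\cI(n,s_n)\geq k(b)-c\,\varepsilon$.
\end{lemma}

\begin{proof}
Write $\Pi:=\Pi_{E^b(X)}$, $\hat Z:=\EE[Z|A_n,Y_{s_n}]$ and $\bar Z:=\EE[Z|Y_{s_n}]$. Then
\[\cI(n,s_n)^{1/2}\geq\|\Pi(\hat Z-\bar Z)\|_{L^2}\geq\|\Pi Z\|_{L^2}-\|\Pi\bar Z\|_{L^2}-\|\Pi(Z-\hat Z)\|_{L^2}.\]
The first term on the right equals $k(b)^{1/2}$. The second tends to zero by Lemma \ref{L:flat}, since $E^b\subset E$. For the third, conditional independence gives $\Pi(Z-\hat Z)=\EE[\Pi(Z-Z')|X,Z]$, and
\[|\Pi(Z-Z')|\leq\|\Pi\,\Pi_{F^b(X)}\|\,|Z-Z'|+\dist(Z-Z',F^b(X)).\]
We have $\|Z-Z'\|_{L^4}\leq c$. By \eqref{E:orth}, H\"older's inequality and Lemma \ref{L:shadow} the upper limit of the third term is thus at most $c\,\varepsilon$.
\end{proof}

\begin{lemma}\label{L:upper}
If $b=a$, then $\limsup_nH(\cP(f^nX)\,|\,A_n,Y_{s_n})\leq h$.
\end{lemma}

\begin{proof}
Let $\cP^-:=\bigvee_{i\geq1}f^i\cP$ and $h_j:=H_\nu(\cP\,|\,\cP^-\vee f^j\xi)$. The sequence $(h_j)_j$ is nondecreasing, because $f\xi$ is coarser than $\xi$. By the chain rule and invariance,
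\[\sum_{j=0}^{q-1}h_j=H_\nu\Big(\bigvee_{j=0}^{q-1}f^{-j}\cP\,\Big|\,\cP^-\vee\xi\Big)\leq H_\nu(f^{-q}\xi\,|\,\xi)+\sum_{j=1}^qH_\nu(\cP\,|\,f^{-j}\xi).\]
The right hand side is $qh+o(q)$, since $f^{-j}\xi$ increases to the partition into points. Hence $h_j\leq h$ for all $j$.

Let $0<\delta<1/9$. By Lemma \ref{L:shadow} there is a constant $C$ such that for each $n$, with probability at least $1-\delta$, the pair $(x,x')=(f^nX,f^nX')$ satisfies
\begin{equation}\label{E:back}
d(f^{-m}x,f^{-m}x')\leq Ce^{-am},\quad0\leq m\leq n.
\end{equation}
The sets $R_C(x)$ of Theorem \ref{T:Pesin} satisfy $f^{-j}R_C(x)\subset R_{Ce^{-aj}}(f^{-j}x)$. By that theorem and invariance we can therefore fix $j$ such that $R_C(x)\subset(f^j\xi)(x)$ on a set of measure greater than $1-\delta$. By martingale convergence there are a finite partition $\zeta$ coarser than $f^j\xi$ and an integer $q$ such that
\[H_\nu(\cP\,|\,\eta)\leq h+\delta,\qquad\eta:=\zeta\vee f\cP\vee\dots\vee f^q\cP.\]
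Choose a compact set $K'$ with $\nu(K')>1-\delta$ on which the above inclusion holds and $\zeta$ is locally constant. For large $n$, any $x,x'\in K'$ that satisfy \eqref{E:back} lie in the same element of $\zeta$. Otherwise compactness would give $x,x'\in K'$ in different elements with $x'\in R_C(x)$. Since $X$ and $X'$ have the same itinerary, the event $Q:=\{\eta(f^nX)\neq\eta(f^nX')\}$ has probability at most $3\delta$ for large $n$.

Put $B:=\cP(f^nX)$. Using conditional independence and then conditioning on $\mathbf 1_Q$, we get
\begin{align*}
H(B\,|\,A_n,Y_{s_n})&=H(B\,|\,A_n,Y_{s_n},X')\leq H(B\,|\,\eta(f^nX'))\\
&\leq H_\nu(\cP\,|\,\eta)+H(\mathbf 1_Q)+\PP(Q)H(B\,|\,Q).
\end{align*}
The last term is at most $\sum_{P\in\cP}\phi(\min\{\nu(P),3\delta\})$, where $\phi(t)=-t\log t$. As $\cP$ has finite entropy, the last two terms tend to zero with $\delta$, uniformly for large $n$.
\end{proof}

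\begin{proof}[Proof of Proposition \ref{P:entropy}]
It remains to verify \eqref{E:goal}. By de Bruijn's identity, \cite{GSV}, for any compactly supported law of $X$ the differential entropy of $Y_s$ has derivative $-\EE|\EE[Z|Y_s]|^2$ with respect to $s$. We apply this to $\nu$ and to the conditional laws given $A_n$. For $G(n,s):=H(A_n|Y_s)$ this yields
\[G(n,s)-G(n,s')=\int_s^{s'}\cI(n,\sigma)\,d\sigma,\quad s<s'.\]
Since $G\geq0$, we have $G(n,an)\geq n\int_I\cI(n,bn)\,db$. By Fatou's lemma and Lemma \ref{L:lower},
\begin{equation}\label{E:Glower}
\liminf_n\frac{G(n,an)}n\geq\int_Ik(b)\,db-c\,\varepsilon.
\end{equation}
On the other hand,
\[G(n+1,an+a)-G(n,an)=H(\cP(f^nX)\,|\,A_n,Y_{an})-\int_0^a\cI(n+1,an+\sigma)\,d\sigma.\]
By Lemmas \ref{L:lower} and \ref{L:upper} the upper limit of these increments is at most $h-a\,k(a)+c\,\varepsilon$. The same bound then holds for the upper limit of $G(n,an)/n$. Together with \eqref{E:Glower} this is \eqref{E:goal}.
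\end{proof}

\section{Partially hyperbolic attractors}\label{S:pha}

Let $\Lambda$ be a partially hyperbolic attractor of $f$ as in \cite[Section 3]{AH20}, with splitting $E^s\oplus E^c\oplus E^u$ and $k:=\dim E^u$. Choose $\chi>0$ such that $e^\chi$ lies strictly between the growth rates in $E^s\oplus E^c$ and those in $E^u$. For every invariant measure on $\Lambda$ we then have $E=E^u$, the $W(x)$ are the strong unstable leaves, and the (AC)-property is the Gibbs $u$-property. We write $d^u$ for the distance in the leaves and $B^u(x,R)$ for its closed balls, and we set
\[d_n(x,y):=\max_{0\leq m\leq n}e^{\chi m}d(f^{-m}x,f^{-m}y),\qquad d_\infty:=\sup_nd_n.\]
The following facts are standard, \cite{HPS, PS}, \cite[Chapter 11]{BDV}. Here $C$ and $\delta_0$ are positive constants.
\begin{enumerate}
\item[(F1)] The set $\Lambda$ is a union of complete leaves. It is covered by finitely many relatively open \emph{rectangles}. In a smooth chart a rectangle is the homeomorphic image of $B\times\Theta$ under $(y,\theta)\mapsto(y,\gamma_\theta(y))$, where $B\subset\RR^k$ is an open ball, $\Theta$ is a locally compact metric space and $\theta\mapsto\gamma_\theta\in C^1(\overline B)$ is bounded and continuous. The graphs, called \emph{plaques}, are open in the leaves, and each $B^u(x,\delta_0)$ lies in a plaque.
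\item[(F2)] The product $\varrho(x,y)$ in \eqref{E:rho} converges uniformly on $\{d^u(x,y)\leq R\}$ for every $R$. So each leaf carries a measure $m^\varrho=\varrho(x,\cdot)m_{W(x)}$, defined up to a constant factor. The conditional measures of a Gibbs $u$-measure on the plaques are the normalized restrictions of $m^\varrho$.
\item[(F3)] On each leaf $d_\infty\leq Cd^u$. If $x,y\in\Lambda$ and $d_\infty(x,y)\leq\delta_0$, then $y\in W(x)$ and $d^u(x,y)\leq Cd(x,y)$.
\end{enumerate}

Let $\mu$ be a Gibbs $u$-measure. By (F2), on a rectangle $\mu$ is comparable to $dy\,\hat\mu(d\theta)$, where $\hat\mu$ is the quotient measure. Let $\cW$ be the space of functions that belong to $L^2(\Theta,\hat\mu;W^{1,2}(B))$ on each rectangle. With the norm $(\cE(\varphi)+\|\varphi\|^2_{L^2(\mu)})^{1/2}$ it is a Hilbert space, and it contains $\overline{\cD}(\cE)$.

\begin{theorem}\label{T:unique}
For every Gibbs $u$-measure on $\Lambda$ the space $C^\infty(M)|_\Lambda$ is dense in $\cW$. In particular, $\cD(\cE)=\overline{\cD}(\cE)=\cW$, and all a priori domains between $C^\infty(M)|_\Lambda$ and $\cW$ lead to the same self-adjoint Laplacian $\mathcal L$.
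\end{theorem}

The proof approximates $d_\infty$ by the finite distances $d_n$, a device known from extended metric spaces, \cite{AES}.

\begin{proof}
Let $\mathcal H$ be the closure of $C^\infty(M)|_\Lambda$ in $\cW$. By weak compactness, the $L^2$-limit of a bounded sequence in $\mathcal H$ belongs to $\mathcal H$. By smoothing, $\mathcal H$ therefore contains the restrictions of all Lipschitz functions on $M$.

Suppose that $\varphi\in C(\Lambda)$ is uniformly Lipschitz along the leaves. By (F3) and boundedness there is some $L$ with $|\varphi(x)-\varphi(y)|\leq Ld_\infty(x,y)$ for all $x,y\in\Lambda$. The functions
\[\varphi_n(x):=\min_{y\in\Lambda}\big(\varphi(y)+Ld_n(x,y)\big)\]
are Lipschitz on $M$ and $CL$-Lipschitz along the leaves. On $\Lambda$ they increase and satisfy $\min\varphi\leq\varphi_n\leq\varphi$. If $x\in\Lambda$ and $y$ is a limit point of minimizers, then $\lim_n\varphi_n(x)\geq\varphi(y)+Ld_j(x,y)$ for every $j$, so that $\lim_n\varphi_n(x)=\varphi(x)$. Hence $\varphi\in\mathcal H$.

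By a smooth partition of unity, every element of $\cW$ is a finite sum of functions that are supported in a single rectangle and belong to $L^2(\Theta,\hat\mu;W_0^{1,2}(B))$. In this space the products $\psi(y)g(\theta)$ with $\psi\in C_c^\infty(B)$ and $g\in C_c(\Theta)$ have dense span. They lie in $\mathcal H$ by the preceding paragraph.
\end{proof}

The next result needs neither a support condition nor an exceptional set of starting points.

\begin{theorem}\label{T:Feller}
There is a conservative Feller semigroup $(P_t)_{t\geq0}$ on $C(\Lambda)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $x\in\Lambda$ the associated process started at $x$ almost surely stays in $W(x)$ and has $d^u$-continuous paths.
\item[(ii)] For every Gibbs $u$-measure $\mu$, with Laplacian $\mathcal L$, and every $g\in C(\Lambda)$ we have $P_tg=e^{t\mathcal L}g$ $\mu$-a.e.
\item[(iii)] An $f$-invariant Borel probability measure on $\Lambda$ is a Gibbs $u$-measure if and only if it is invariant under $(P_t)_{t\geq0}$. In this case the semigroup is symmetric with respect to it.
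\end{enumerate}
\end{theorem}

Let $O$ be an open subset of a leaf. A function $u\in W^{1,2}_{\mathrm{loc}}(O)$ is said to solve $(\beta-\Delta^\varrho)u=g$ if
\[\int_O\big(\langle\nabla u,\nabla\psi\rangle+\beta u\psi-g\psi\big)\,dm^\varrho=0,\quad\psi\in C^1_c(O),\]
and subsolutions are defined accordingly. On the plaques this is an elliptic equation in divergence form with uniform constants. For bounded $g$, bounded solutions thus satisfy uniform local H\"older estimates, \cite[Theorem 8.24]{GT}.

\begin{lemma}\label{L:decay}
There are $c_0,\beta_0>0$ such that for all $\beta\geq\beta_0$, $x\in\Lambda$ and $R>0$, every continuous $u\geq0$ with $(\beta-\Delta^\varrho)u\leq0$ near $B^u(x,R)$ satisfies
\[u(x)\leq2e^{-c_0R\sqrt\beta}\sup_{B^u(x,R)}u.\]
\end{lemma}

\begin{proof}
Let $\delta\leq\min\{\delta_0,R\}$ and let $\eta$ be a cutoff function for $B^u(x,\delta/2)$ in $B^u(x,\delta)$. Testing with $\eta^2u$ gives $\beta\int\eta^2u^2dm^\varrho\leq\int u^2\|\nabla\eta\|^2dm^\varrho$. Since $u$ is also a subsolution for $\beta=0$, Moser's estimate, \cite[Theorem 8.17]{GT}, yields $u(x)\leq C(\delta\sqrt\beta)^{-1}\sup_{B^u(x,\delta)}u$ with a uniform constant $C$. For large $\beta$ we can take $\delta=2C/\sqrt\beta$ and iterate $\lfloor R/\delta\rfloor$ times.
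\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Feller}]
Let $\beta\geq\beta_0$ and $g\in C(\Lambda)$. For a relatively compact open subset $O$ of a leaf let $G^O_\beta g\in W^{1,2}_0(O)$ solve $(\beta-\Delta^\varrho)u=g$. By the maximum principle $\beta G_\beta^O$ is positive and contracts the supremum norm $\|\cdot\|_\infty$. We apply Lemma \ref{L:decay} to absolute values of differences of solutions. It shows that, as $O$ exhausts the leaf, $G^O_\beta g$ converges locally uniformly to a bounded solution $G_\beta g$, that there is no other bounded solution, and that
\begin{equation}\label{E:local}
|G_\beta g(x)-G_\beta^Og(x)|\leq4\beta^{-1}e^{-c_0R\sqrt\beta}\|g\|_\infty\quad\text{if }B^u(x,R)\subset O.
\end{equation}
Uniqueness gives the resolvent equation and $\beta G_\beta\mathbf 1=\mathbf 1$.

We show that $G_\beta g\in C(\Lambda)$. Given $x_0\in\Lambda$ and $R>0$, choose $n$ so large that $f^{-n}$ maps leaf balls of radius $R$ into leaf balls of radius $\delta_0/2$. Choose a rectangle in which one plaque contains $B^u(f^{-n}x_0,\delta_0)$. For $x$ near $x_0$ let $O_x$ be the image under $f^n$ of the plaque through $f^{-n}x$, so that $O_x\supset B^u(x,R)$. Pulled back to $B$, the Dirichlet problem on $O_x$ has coefficients and data that depend continuously on $\theta$ in the supremum norm. Its solution therefore depends continuously on $\theta$ in $W_0^{1,2}(B)$, and by the H\"older estimates also locally uniformly. So $x\mapsto G_\beta^{O_x}g(x)$ is continuous at $x_0$. By \eqref{E:local} the same is true of $G_\beta g$.

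If $|g-g(x)|<\epsilon$ on $B^u(x,R)$, then Lemma \ref{L:decay} applies to the positive parts of $\pm(\beta G_\beta g-g(x))-\epsilon$. Hence $\beta G_\beta g\to g$ uniformly as $\beta\to\infty$. By the Hille--Yosida theorem, $(G_\beta)_\beta$ is the resolvent of a conservative Feller semigroup.

To see (i), apply Lemma \ref{L:decay} to $\beta G_\beta g$, where $0\leq g\leq1$ vanishes near $B^u(x,R)$. In terms of kernels this gives
\[\beta G_\beta(x,\Lambda\setminus B^u(x,R))\leq\tau:=2e^{-c_0R\sqrt\beta}.\]
For $t=1/\beta$ we have $P_t\,\beta G_\beta\leq e\,\beta G_\beta$, and therefore $(1-\tau)P_t(x,\Lambda\setminus B^u(x,2R))\leq e\tau$. Thus
\[P_t(x,\Lambda\setminus B^u(x,2R))\leq8e^{-c_0R/\sqrt t},\quad t\leq1/\beta_0,\ R>0.\]
It follows that the process $(X_t)_{t\geq0}$ satisfies $\EE^x[d^u(X_s,X_t)^4]\leq C|t-s|^2$ for $|t-s|\leq1/\beta_0$. Kolmogorov's criterion in the complete space $(W(x),d^u)$ gives (i).

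Let $\mu$ be a Gibbs $u$-measure and $u=G_\beta g$. Caccioppoli's inequality shows that $u\in\cW$. Integrating the leafwise equation with respect to $\hat\mu$, we get
\[\cE(u,\psi)+\beta\int u\psi\,d\mu=\int g\psi\,d\mu\]
for smooth $\psi$ supported in a rectangle. By a partition of unity and Theorem \ref{T:unique} this holds for all $\psi\in\cW$. So $G_\beta g=(\beta-\mathcal L)^{-1}g$ $\mu$-a.e. This proves (ii), and with it the symmetry and invariance claimed in (iii).

Conversely, let $\mu$ be invariant under $f$ and under the semigroup. Let $S$ be a compact null set of a leaf $W(x)$ and choose $g_j\in C(\Lambda)$ with $g_j\downarrow\mathbf 1_S$. On $W(x)$ the functions $G_\beta g_j$ converge locally uniformly to a bounded solution of the homogeneous equation, hence to zero. So $G_\beta(x,\cdot)\ll m_{W(x)}$. Since $\mu=\mu\,\beta G_\beta$, every Borel set that is null in each leaf is $\mu$-null. In a rectangle, the set of points at which the conditional measure has infinite upper density with respect to $dy$ is such a set, and it carries the singular parts of the conditional measures. Hence $\mu$ is a Gibbs $u$-measure.
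\end{proof}

\section{Nonuniqueness for nonuniformly hyperbolic structure}\label{S:nonunique}

Theorem \ref{T:unique} does not extend to the setting of \cite[Theorem 8.2]{AH20}. In this section $\chi=0$.

\begin{theorem}\label{T:nonunique}
There is a real analytic diffeomorphism of $\TT^3$ for which the Lebesgue measure $\mu$ is an ergodic SRB measure without zero exponents and $\cD(\cE)\neq\overline{\cD}(\cE)$.
\end{theorem}

\begin{proof}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $v_0$ be a unit eigenvector for its eigenvalue $\lambda>1$. Shub and Wilkinson, \cite{SW}, found real analytic maps $\phi:\TT^2\to\TT$ and $\psi:\TT\to\RR$ such that
\[f(p,z)=(Ap+\psi(z')v_0,\,z'),\qquad z'=z+\phi(p),\]
is ergodic with respect to $\mu$ and has two positive Lyapunov exponents. It can be taken arbitrarily $C^1$-close to a linear automorphism of the same form with $\psi=0$.

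The map $f$ permutes the cylinders $\{(p+tv_0,z):t\in\RR,\ z\in\TT\}$ and contracts by $\lambda^{-1}$ across them. So the third exponent is negative, and backward asymptotic points lie in the same cylinder. For a.e. $x$ the two-dimensional manifold $W(x)$ is therefore an open subset of its cylinder. In particular, $\mu$ is an SRB measure.

Since $f$ is close to the linear map, its one-dimensional strong unstable leaves foliate each cylinder by $C^1$ graphs $z=\gamma(t)$, $t\in\RR$, of uniformly bounded slope. The set $W(x)$ is a union of such graphs. Being homeomorphic to $\RR^2$, it is not the whole cylinder. Hence it is a strip $\{\gamma_-(t)<z<\gamma_+(t)\}$.

Let $\varphi_0(y)$ be the supremum of all $\sigma\in[0,1]$ for which the vertical segment from $y$ to $y-(0,\sigma)$ lies in $\{y':d(f^{-m}y,f^{-m}y')\leq je^{-m/j}\text{ for all }m\geq0\}$ for some integer $j\geq1$. This is a bounded Borel function, and on the strip it equals $z-\gamma_-(t)$. Consequently $\varphi_0\in\overline{\cD}_0(\cE)$ and $\partial_z\varphi_0=1$ a.e. It now suffices to show that
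\begin{equation}\label{E:period}
\int\partial_z\varphi\,d\mu=0,\quad\varphi\in\cD_0(\cE),
\end{equation}
because this identity passes to the closure $\cD(\cE)$.

We use a counting argument in the spirit of \cite{RW}. Choose a small $\delta>0$ such that the set $S$ of points $x$ for which $W(x)$ contains the flat disc of radius $\delta$ around $x$ has measure greater than $1/2$. Call $x$ \emph{typical} if $W(x)$ is a strip and the backward orbit of $x$ visits $S$ with frequency $\mu(S)$. Almost every point is typical. Suppose that $x_1,\dots,x_q$ are typical points of one cylinder that lie in different strips. Under $f^{-1}$ a difference $\Delta$ of $t$-coordinates becomes at most $\lambda^{-1}(\Delta+2\sup|\psi|)$. So for large $n$ the points $f^{-n}x_i$ lie in a piece of a cylinder whose area is bounded independently of $q$. For some such $n$ at least $q/2$ of them are in $S$, and their discs are disjoint. Hence $q\leq C\delta^{-2}$.

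Let $\varphi\in\cD_0(\cE)$. For a.e. $p$ the function $\partial_z\varphi$ is integrable on the circle $\{p\}\times\TT$, and almost every point $x$ of this circle is typical and such that $\varphi$ is $C^1$ on $W(x)$. The strips of these points are finite in number, and they cut out open arcs of total length one. So $\varphi(p,\cdot)$ is continuous, and it is $C^1$ off a finite set with integrable derivative. It is thus absolutely continuous, and \eqref{E:period} follows.
\end{proof}

\begin{remark}
In this example the closure of $(\cE,C^\infty(\TT^3))$ corresponds to flat Brownian motion on the cylinders. By the recurrence of planar Brownian motion it almost surely exits the strip in which it starts, so it is not a leafwise diffusion. The example has $\dim E=2$. We do not know whether $\cD(\cE)=\overline{\cD}(\cE)$ for all SRB measures with $\dim E=1$.
\end{remark}

\appendix

\section{Unstable manifolds and Ledrappier's criterion}\label{S:appendix}

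We use the notation of Section \ref{S:closable}. For the following standard facts see \cite{Ruelle, BP}, \cite[Proposition 3.1]{LS}, \cite[Section 6.1]{LY1}, \cite[Section 9.1]{LY2} and, for $C^{1+\alpha}$ maps and general $\chi$, \cite{BRHW}.

\begin{theorem}\label{T:Pesin}\mbox{}
\begin{enumerate}
\item[(i)] For $\mu$-a.e. $x$ the set $W(x)$ is an injectively immersed $C^1$ copy of a Euclidean space with $T_xW(x)=E(x)$. Its compact subsets are contracted by $f^{-n}$ at a uniform exponential rate, and
\begin{equation}\label{E:rho}
\varrho(x,y):=\prod_{j\geq1}\frac{J(f^{-j}x)}{J(f^{-j}y)}
\end{equation}
converges locally uniformly in $y\in W(x)$ to a positive continuous function. If $a>\chi$ and no exponent at $x$ lies in $(\chi,a]$, then every neighborhood of $x$ in $W(x)$ contains one of the sets
\[R_C(x):=\{y\in M:\ d(f^{-m}x,f^{-m}y)\leq Ce^{-am}\text{ for all }m\geq0\},\quad C>0.\]
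\item[(ii)] There is a measurable partition $\xi$ subordinate to $W$ such that $f^{-1}\xi$ refines $\xi$ and $\diam(f^{-n}\xi)(x)\to0$ for $\mu$-a.e. $x$.
\end{enumerate}
\end{theorem}

Statement (ii) is often formulated for $\chi=0$ or for ergodic $\mu$. Its proof starts from a family of local manifolds of positive measure and produces $\xi$ on the union of their iterates. In general one exhausts $M$ by countably many such invariant sets.

Let $\sigma_x$ be the probability measure on $\xi(x)$ proportional to $\varrho(x,\cdot)m_{W(x)}$. It depends only on $\xi(x)$. The next result is due to Ledrappier, Strelcyn and Young, \cite{LS, Ledrappier, LY1}. We recall its proof to make clear that it holds in our generality.

\begin{proposition}\label{P:Ledrappier}
We have $H_\mu(f^{-1}\xi\,|\,\xi)\leq\int\log J\,d\mu$. Equality holds if and only if $\mu$ has the (AC)-property, and then $\mu_x=\sigma_x$ for $\mu$-a.e. $x$.
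\end{proposition}

\begin{proof}
We use that a coboundary $g\circ f-g$ with integrable positive part is integrable with integral zero, \cite{LS}. Let $p(x)$ and $q(x)$ be the masses of $(f^{-1}\xi)(x)$ with respect to $\mu_x$ and $\sigma_x$. Both are positive a.e., because each leaf contains only countably many elements of $f^{-1}\xi$ with interior points. For $S(x):=\int_{\xi(x)}\varrho(x,\cdot)\,dm_{W(x)}$ a change of variables gives $S\circ f=qJS$. Hence $\int\log J\,d\mu=-\int\log q\,d\mu$, and
\[H_\mu(f^{-1}\xi\,|\,\xi)-\int\log J\,d\mu=\int\log\frac qp\,d\mu\leq\int\frac qp\,d\mu-1\leq0.\]
If equality holds, then $p=q$ a.e. Multiplying along orbits we see that $\mu_x$ and $\sigma_x$ agree on the elements of $f^{-n}\xi$ for every $n$, so that $\mu_x=\sigma_x$. Conversely, if $\mu_x=u\,\sigma_x$ with a measurable function $u$, then $u\circ f=uq/p$ $\mu$-a.e. So $\log(q/p)$ is a coboundary with integrable positive part, and equality holds.
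\end{proof}

\begin{thebibliography}{99}

\bibitem{AH20} S. Alikhanloo, M. Hinz, \emph{Self-adjoint Laplacians and symmetric diffusions on hyperbolic attractors}, arXiv:2012.05972.

\bibitem{AH21} S. Alikhanloo, M. Hinz, \emph{Self-adjoint Laplacians on partially and generalized hyperbolic attractors}, arXiv:2105.04470.

\bibitem{AES} L. Ambrosio, M. Erbar, G. Savar\'e, \emph{Optimal transport, Cheeger energies and contractivity of dynamic transport distances in extended spaces}, Nonlinear Anal. {\bf 137} (2016), 77--134.

\bibitem{BP} L. Barreira, Ya. Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge Univ. Press, Cambridge, 2007.

\bibitem{BDV} C. Bonatti, L. D\'iaz, M. Viana, \emph{Dynamics Beyond Uniform Hyperbolicity}, Springer, Berlin, 2005.

\bibitem{BV} E. Breuillard, P. Varj\'u, \emph{Entropy of Bernoulli convolutions and uniform exponential growth of linear groups}, J. Anal. Math. {\bf 140} (2020), 443--481.

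\bibitem{Brown} A. Brown, \emph{Smoothness of stable holonomies inside center-stable manifolds}, Ergod. Th. Dyn. Sys. {\bf 42} (2022), 3593--3618.

\bibitem{BRHW} A. Brown, F. Rodriguez Hertz, Z. Wang, \emph{Smooth ergodic theory of $\mathbb Z^d$-actions}, J. Mod. Dyn. {\bf 19} (2023), 455--540.

\bibitem{Candel} A. Candel, \emph{The harmonic measures of Lucy Garnett}, Adv. Math. {\bf 176} (2003), 187--247.

\bibitem{DPR} G. De Philippis, F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. Math. {\bf 184} (2016), 1017--1039.

\bibitem{DLP} S. Di Marino, D. Lu\v ci\'c, E. Pasqualetto, \emph{A short proof of the infinitesimal Hilbertianity of the weighted Euclidean space}, C. R. Math. {\bf 358} (2020), 817--825.

\bibitem{EM} S. Eriksson-Bique, M. Murugan, \emph{On the energy image density conjecture of Bouleau and Hirsch}, arXiv:2510.13659.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, de Gruyter, Berlin, 1994.

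\bibitem{Garnett} L. Garnett, \emph{Foliations, the ergodic theorem and Brownian motion}, J. Funct. Anal. {\bf 51} (1983), 285--311.

\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd edition, Springer, Berlin, 1983.

\bibitem{GSV} D. Guo, S. Shamai, S. Verd\'u, \emph{Mutual information and minimum mean-square error in Gaussian channels}, IEEE Trans. Inform. Theory {\bf 51} (2005), 1261--1282.

\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant Manifolds}, Lect. Notes in Math. 583, Springer, Berlin, 1977.

\bibitem{HS} M. Hochman, P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. Math. {\bf 175} (2012), 1001--1059.

\bibitem{Ledrappier} F. Ledrappier, \emph{Propri\'et\'es ergodiques des mesures de Sina\"i}, Publ. Math. IH\'ES {\bf 59} (1984), 163--188.

\bibitem{LS} F. Ledrappier, J.-M. Strelcyn, \emph{A proof of the estimation from below in Pesin's entropy formula}, Ergod. Th. Dyn. Sys. {\bf 2} (1982), 203--219.

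\bibitem{LY1} F. Ledrappier, L.-S. Young, \emph{The metric entropy of diffeomorphisms, Part I}, Ann. Math. {\bf 122} (1985), 509--539.

\bibitem{LY2} F. Ledrappier, L.-S. Young, \emph{The metric entropy of diffeomorphisms, Part II}, Ann. Math. {\bf 122} (1985), 540--574.

\bibitem{Mane} R. Ma\~n\'e, \emph{A proof of Pesin's formula}, Ergod. Th. Dyn. Sys. {\bf 1} (1981), 95--102.

\bibitem{PS} Ya. Pesin, Ya. Sinai, \emph{Gibbs measures for partially hyperbolic attractors}, Ergod. Th. Dyn. Sys. {\bf 2} (1982), 417--438.

\bibitem{Ruelle} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IH\'ES {\bf 50} (1979), 27--58.

\bibitem{RW} D. Ruelle, A. Wilkinson, \emph{Absolutely singular dynamical foliations}, Comm. Math. Phys. {\bf 219} (2001), 481--487.

\bibitem{SW} M. Shub, A. Wilkinson, \emph{Pathological foliations and removable zero exponents}, Invent. Math. {\bf 139} (2000), 495--508.

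\bibitem{Yue} C. B. Yue, \emph{Brownian motion on Anosov foliations and manifolds of negative curvature}, J. Diff. Geom. {\bf 41} (1995), 159--183.

\end{thebibliography}

\end{document}
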